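\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\sfE{\mathsf{E}}

\begin{document}

\title[Equations with state-dependent delays]
{On strong solutions of stochastic equations with state-dependent
delays and degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pathwise uniqueness, state-dependent delay, threshold delay,
degenerate diffusion}
\subjclass{60H10, 34K50, 34K43}

\begin{abstract}
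We study pathwise uniqueness for stochastic equations whose drift contains
finitely many positive state-dependent delays. The coefficients are smooth
and the diffusion may degenerate in any way. We prove that two solutions can
separate only where the drift and all noise fields are tangent to a level
surface of one of the delayed times. An example shows that separation at
such points does occur. In particular, pathwise uniqueness holds for
threshold delays with every smooth diffusion coefficient.
\end{abstract}

\maketitle

\section{Introduction}

It\^o's existence and uniqueness theorem extends easily to equations with
fixed delays. The subject of this paper is its extension to delays that
depend on the solution, where smooth coefficients no longer produce a
Lipschitz equation.

Take integers $d,d_1,m\geq1$, a filtration $\{\cF_t\}$ satisfying the usual
conditions, and a $d_1$-dimensional Wiener process $w_t$ relative to it. Our
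equation, written in the Stratonovich form, is
\begin{equation}\label{main}
dx_t=b(t,x_t,y_t)\,dt+\sigma^k(t,x_t)\circ dw^k_t,\qquad
y_t=\big(x_{\theta_1(t,x_t)},\dots,x_{\theta_m(t,x_t)}\big).
\end{equation}Here $x_t\in\bR^d$ is prescribed for $t\leq0$. The functions $\theta_i$ are
the \emph{delayed times}, and $\tau_i=t-\theta_i>0$ are the delays. Weak
solutions are obtained by compactness. The problem is whether they are
unique and determined by $w$.

Without noise the answer is classical. R.~Driver \cite{Dr} proved uniqueness
for Lipschitz initial functions, and E.~Winston \cite{Wi} showed that it may
fail for continuous ones. The later theory, in particular that of
H.-O.~Walther \cite{Wa}, is built on spaces of Lipschitz or $C^1$ paths; see
the survey \cite{HKWW} and the recent paper \cite{FW}. The reason for this
choice is that one needs the inequality
$|x_{\theta}-x_{\theta'}|\leq N|\theta-\theta'|$.

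Noise destroys that inequality, however regular the initial function is.
The drift becomes a functional which is only H\"older continuous of orders
less than $1/2$. Stochastic equations with such delays appear, for instance,
in \cite{KW}, but they fall outside the general uniqueness theorems.
S.-E.~Mohammed \cite{Mo} assumes a Lipschitz condition, and M.~von Renesse
and M.~Scheutzow \cite{RS} a one-sided one. In the work of I.~Gy\"ongy and
S.~Sabanis \cite{GS} the delays do not depend on the state. S.~Bachmann
\cite{Ba} allows a singular function of the present state as a summand in
the drift.

Some cases can be settled by regularization by noise. On a short time
interval the past is known, and \eqref{main} is an equation without delay
whose drift is irregular in $x$. If the diffusion is nondegenerate, the
results of A.~Zvonkin \cite{Zv} and A.~Veretennikov \cite{V80} apply. In
\cite{V83} Veretennikov admits noiseless variables, provided that the
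coefficients are smooth in them. P.-\'E.~Chaudru de Raynal \cite{Ch} admits
H\"older dependence on such variables in systems of Kolmogorov type, with
exponent greater than $2/3$; see also \cite{CHM}. Brownian paths are too
rough for these last results. We know of no uniqueness theorem for
\eqref{main} with a general degenerate diffusion.

Degeneracy is not an artificial complication here. Consider
\begin{equation}\label{threshold}
dx_t=b(x_t,x_{\theta_t})\,dt+\sigma^k(x_t)\circ dw^k_t,\qquad
\int_{\theta_t}^t V(x_s)\,ds=1,
\end{equation}
where $V>0$. This threshold delay is the standard description of a
maturation time (see \cite{Sm}, \cite{HKWW}). The process $\theta_t$ is an
additional coordinate which carries no noise and on which the drift depends
irregularly. So the results quoted above do not cover \eqref{threshold} even
if $d=1$ and $\sigma=1$.

We prove that pathwise uniqueness holds for \eqref{main} if, for each $i$,
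the functions
$$
\partial_t\theta_i+b\cdot D\theta_i,\quad \sigma^1\cdot D\theta_i,\quad\dots,
\quad\sigma^{d_1}\cdot D\theta_i
$$
have no common zero. Thus each delayed time has to be moved by something,
either the noise or the drift, and the mover may change from point to point.
No assumption is made on the rank of $\sigma$ or on brackets. For
\eqref{threshold} the condition always holds. Without the condition even
uniqueness in law can fail, for an equation with smooth coefficients and a
constant initial function.

The proof is a version of Zvonkin's method applied to the difference of two
solutions. We remove the irregular part of the drift one dyadic frequency
at a time, arranging products as in J.-M.~Bony's paradifferential calculus
\cite{Bo}. Our condition says that these frequencies avoid the directions in
which the generator cannot be inverted. The exponent $1/2$ is critical, and
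each frequency leaves an error of order one. Fortunately, $J$ frequencies
approximate the drift with an error exponentially small in $J$, and on a
short time interval this outweighs the accumulated errors. A similar
tolerance of logarithmic losses is used by A.~Davie \cite{Da}, and the
logarithmic functional in our last step is that of G.~Crippa and
C.~De Lellis \cite{CD}. The principle that motion across the singularities
of a vector field helps uniqueness is known for ordinary equations; see
A.~Bressan \cite{Br} and, for random H\"older fields, \cite{CHR}.

Section \ref{s2} contains the statements. In Section \ref{s3} they are
reduced to a theorem on equations without delay. Section \ref{s4} is devoted
to the approximate inversion of the generator, and Section \ref{s5} completes
the proof. The counterexample is given in Section \ref{s6}.

Finally, some notation. Repeated indices numbering the components of $w$ are
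summed, and $D$ is the gradient in the space variables. The spectrum of a
function is the support of its Fourier transform. For a compact set $K$ and
$n\geq1$, let $\cP_n(K)$ be the set of bounded functions with spectrum in
$nK$. For $\psi\in C_0^\infty$ we denote by $\psi_n(D)$ the Fourier
multiplier with symbol $\psi(\xi/n)$. It is the convolution with a Schwartz
function rescaled to width $1/n$. Frequency cutoffs are always taken even.
The letter $N$ stands for finite constants whose values are immaterial. They
never depend on $n$, $j$, $J$, $r$, or the sample point.

\section{Setting and results}\label{s2}

Fix $r_0>0$. We assume that $b(t,x,y)$, $\sigma^k(t,x)$ and $\theta_i(t,x)$
are infinitely differentiable in $t\in\bR$, $x\in\bR^d$, $y\in\bR^{md}$, and
that $\phi:[-r_0,0]\to\bR^d$ is H\"older continuous of order $1/2$. A
\emph{solution} is a continuous adapted process which equals $\phi$ on
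$[-r_0,0]$ and for $t\geq0$ satisfies \eqref{main} and
\begin{equation}\label{past}
-r_0\leq\theta_i(t,x_t)<t,\qquad i=1,\dots,m.
\end{equation}

Call $(t,x,y)$ a \emph{characteristic point} if there is an $i$ for which
$$
\partial_t\theta_i(t,x)+b(t,x,y)\cdot D\theta_i(t,x)=0,\qquad
\sigma^k(t,x)\cdot D\theta_i(t,x)=0\quad\text{for all }k.
$$
These points form a closed set, which we denote by $\cS$.

\begin{theorem}\label{t main}
Let $x_\cdot$ and $x'_\cdot$ be solutions with the same $w$ and $\phi$, and
let $\gamma=\inf\{t\geq0:x_t\ne x'_t\}$. Then
$(\gamma,x_\gamma,y_\gamma)\in\cS$ almost surely on $\{\gamma<\infty\}$. In
particular, pathwise uniqueness holds if $\cS=\emptyset$.
\end{theorem}

\begin{corollary}\label{c strong}
Suppose that $\cS=\emptyset$ and that, for $t\geq0$ and all $x,y,i$,
$$
-r_0\leq\theta_i(t,x)<t,\qquad
|b|+|\sigma|+|\sigma^k\cdot D\sigma^k|\leq N(1+|x|+|y|).
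$$
Then for any $w$ equation \eqref{main} has exactly one solution. It is
adapted to the completed filtration of $w$, and uniqueness in law holds.
\end{corollary}

Indeed, the coefficients of the It\^o form of \eqref{main} are continuous
nonanticipating functionals of linear growth. Skorokhod's theorem and the
usual truncation give a weak solution, and the Yamada--Watanabe theorem does
the rest (see \cite[Chapter IV]{IW}).

\begin{example}
In \eqref{threshold} let $V$ be smooth and $1/r_0\leq V\leq N$. Then
$$
d\theta_t=V(x_t)V(x_{\theta_t})^{-1}\,dt .
$$
Hence $(x_t,\theta_t)$ solves a system of the form \eqref{main} in which the
delayed time is the last coordinate. Its drift is positive, so
$\cS=\emptyset$ and pathwise uniqueness holds for all smooth $b$ and
$\sigma$. Since $\theta_t$ is a continuous functional of the path, the growth
condition of Corollary \ref{c strong} also yields a strong solution. The same
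is true with any number of threshold delays.
\end{example}

\begin{example}
Let $\theta_i=t-\tau_i(x)$. Then $\cS$ is the union of the sets
$$
\{b\cdot D\tau_i=1,\ \ \sigma^1\cdot D\tau_i=\dots=\sigma^{d_1}\cdot D\tau_i=0\}.
$$
It is empty if the diffusion is nondegenerate. It is empty for every $\sigma$
if $b\cdot D\tau_i<1$ for all $i$, which in the deterministic theory is the
familiar requirement that the delayed times increase. It is also empty for
every $b$ if a single noise field is transversal to the level surfaces of all
the $\tau_i$.
\end{example}

\begin{remark}
We do not treat delays in $\sigma$ or delays that vanish, and we make no
attempt to lower the smoothness of the coefficients. Nor do we claim that
uniqueness fails at every characteristic point.
\end{remark}

\section{Equations with a frozen past}\label{s3}

From now on
$$
\varepsilon=1/20,\qquad \delta=\varepsilon/12.
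$$
With a new meaning of $d$ and $m$, consider the equation
\begin{equation}\label{frozen}
dx_t=b\big(x_t,f_1(\theta_1(x_t)),\dots,f_m(\theta_m(x_t))\big)\,dt
+\sigma^k(x_t)\circ dw^k_t,
\end{equation}
where the $f_i$ are real-valued. For $\sigma=0$ equations of this form also
arise from the multiple time changes of T.~Kurtz \cite{Ku}.

\begin{assumption}\label{a}
(i) The functions $b(x,y)$, $\sigma^k(x)$, $D\theta_i(x)$ and all their
derivatives are bounded.

(ii) There are $c>0$ and a partition $\{1,\dots,m\}=I'\cup I''$ with the
following properties. If $i\in I'$, then for some $k$ we have
$\sigma^k\cdot D\theta_i\geq c$ on $\bR^d$. If $i\in I''$, then
$b(x,y)\cdot D\theta_i(x')\geq c$ for all $x,y,x'$.

(iii) The random function $f=(f_1,\dots,f_m)$ on $\bR$ is $\cF_0$-measurable
and vanishes outside a nonrandom interval $[-C,C]$. For all $a,a'\in\bR$ and
$p\geq2$,
$$
|f(a)-f(a')|\leq C|a-a'|^{1/2-\delta},\qquad
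E|f(a)-f(a')|^p\leq C_p|a-a'|^{p/2}.
$$
\end{assumption}

\begin{theorem}\label{t frozen}
Let Assumption \ref{a} hold and let $\zeta$ be a stopping time. If continuous
adapted processes $x_\cdot$ and $x'_\cdot$ satisfy \eqref{frozen} up to time
$\zeta$ and $x_0=x_0'$, then they coincide up to time $\zeta$ almost surely.
\end{theorem}

The proof is completed in Section \ref{s5}. First we show that this theorem
is all we need.

\begin{proof}[Proof of Theorem \ref{t main}]
Regard $t$ as one more coordinate, with unit drift and no noise. List the
scalar components of $y$, repeating each $\theta_i$ accordingly.

Every point outside $\cS$ has an open neighborhood $U$ in which the
coefficients agree with ones satisfying Assumption \ref{a} (i), (ii), up to
the signs of the $\theta_i$. To see this, use a cutoff supported in a small
ball to glue $b$ and $\sigma$ to their values at the point, and $\theta_i$ to
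its first order Taylor polynomial. The resulting $b,\sigma,D\theta_i$ are
uniformly close to constants. The signs are irrelevant, because
$(\theta_i,f_i(\cdot))$ can be replaced with $(-\theta_i,f_i(-\,\cdot))$.
Countably many such sets $U$ cover the complement of $\cS$.

Fix one of them, a rational $s\geq0$, and an integer $R$. Let $\gamma_R$ be
the first time $t\geq 0$ at which $|x_t|\geq R$. Take $\chi\in C_0^\infty(\bR)$
equal to one on $[-r_0,s]$ and set
$$
f(a)=\chi(a)\,x_{(a\vee(-r_0))\wedge s\wedge\gamma_R}
$$
if the $(1/2-\delta)$-H\"older constant of this function is at most $R$, and
$f=0$ otherwise. By the Burkholder--Davis--Gundy inequality, $f$ satisfies
Assumption \ref{a} (iii) relative to $\cF_s$.

Let $G\in\cF_s$ be the event that $\gamma\geq s$ and $f=x$ on $[-r_0,s]$. On
$G$ let $s+\zeta$ be the first time $t\geq s$ at which, for one of the two
solutions, $(t,x_t,y_t)\notin U$ or $\max_i\theta_i(t,x_t)\geq s$. Put
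$\zeta=0$ off $G$. The processes $I_Gx_{s+\cdot}$ and $I_Gx'_{s+\cdot}$ solve
\eqref{frozen} up to time $\zeta$. Theorem \ref{t frozen} gives
$\gamma\geq s+\zeta$ almost surely on $G$.

On the other hand, if $\gamma<\infty$ and
$(\gamma,x_\gamma,y_\gamma)\notin\cS$, then by continuity and \eqref{past}
there are $U,s,R$ for which $G$ occurs and $\gamma<s+\zeta$. There are only
countably many triples $(U,s,R)$, and the assertion follows.
\end{proof}

Assumption \ref{a} is in force until the end of Section \ref{s5}. The pair
$z_t=(x_t,x'_t)$ satisfies
$dz_t=\beta(z_t)\,dt+\Sigma^k(z_t)\circ dw^k_t$ up to time $\zeta$. Here, for
$z=(x,x')\in\bR^{2d}$, we write $\Sigma^k(z)=(\sigma^k(x),\sigma^k(x'))$, and
$\beta(z)$ is formed in the same way from the drift of \eqref{frozen}. Set
$$
L=\tfrac12\sum_k(\Sigma^k\cdot D)^2+\beta\cdot D,\qquad
\Theta_{i,r}(z)=(1-r)\theta_i(x)+r\theta_i(x'),\quad r\in[0,1].
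$$
We call the $\Theta_{i,r}$ \emph{phases}. Let $\cB$ be the closure of the set
of all vectors $(b(x,y),b(x',y'))$, and let
$$
\cO=\{\xi\in\bR^{2d}:\ e\cdot\xi\ne0\ \text{for all }e\in\cB\}.
$$
The set $\cB$ is compact and $\cO$ is open. By Assumption \ref{a} (ii),
\begin{equation}\label{nonchar}
\sum_k(\Sigma^k\cdot D\Theta_{i,r})^2\geq c^2\quad(i\in I'),\qquad
e\cdot D\Theta_{i,r}\geq c\quad(i\in I'',\ e\in\cB).
\end{equation}

Since $f$ need not be H\"older continuous of order $1/2$, we measure its
regularity locally. Put
$$
\rho_n(a)=1+n^{1/2}\sup_{a'}\frac{|f(a+a')-f(a)|}{(1+n|a'|)^{3/4}}.
$$
A star will denote the centered Hardy--Littlewood maximal function. Both
$\rho_n$ and $\rho_n^*\geq\rho_n$ are uniformly continuous. Fix
$\varphi^0\in C_0^\infty(-1,1)$ equal to one on $[-1/2,1/2]$, and for
functions on $\bR$ write $g^{(n)}=\varphi^0_n(D)g$.

\begin{lemma}\label{l rho}
For $1\leq n'\leq n$ we have
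\begin{equation}\label{rho}
\begin{gathered}
1\leq\rho_n\leq Nn^\delta,\qquad \rho_{n'}\leq(n/n')^{1/4}\rho_n,\\
\rho_n(a+a')\leq2(1+n|a'|)\rho_n(a),
\end{gathered}
\end{equation}
and the same inequalities hold for $\rho_n^*$. Moreover, for $p\geq2$,
\begin{equation}\label{approx}
|f-f^{(n)}|+n^{-1}|Df^{(n)}|\leq Nn^{-1/2}\rho_n,\qquad
E\|\rho_n^*-1\|_{L_p(\bR)}^p\leq N.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{rho} follows from the H\"older bound for $f$,
the second from $1+n|a'|\leq(n/n')(1+n'|a'|)$, and the third from the triangle
inequality. They pass to $\rho_n^*$ because the maximal operator is monotone
and commutes with translations. The first estimate in \eqref{approx} is
obtained by integrating $f(a+a')-f(a)$ against the kernel of
$\varphi^0_n(D)$ and its derivative.

By Kolmogorov's theorem, the $p$th moment of
$\sup_{|a'|\leq l}|f(a+a')-f(a)|$ is at most $Nl^{p/2}$. Summing over
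$l=2^j/n$, $j\geq0$, we get $E\rho_n^p(a)\leq N$. Also
$\rho_n(a)-1\leq N|a|^{-3/4}$ for $|a|>2C$. Thus
$E\|\rho_n-1\|^p_{L_p}\leq N$, and the maximal theorem finishes the proof.
\end{proof}

Let $\nu$ be the sum of Lebesgue measure on $[0,1]$ and the unit masses at $0$
and $1$. Define
$$
R_n(z)=\Big(\sum_i\int\rho^*_n(\Theta_{i,r}(z))^2\,\nu(dr)\Big)^{1/2}.
$$
The phases are uniformly Lipschitz, so that
\begin{equation}\label{R}
\begin{gathered}
1\leq R_n\leq Nn^\delta,\qquad R_{n'}\leq(n/n')^{1/4}R_n,\\
R_n(z+z')\leq N(1+n|z'|)R_n(z).
\end{gathered}
\end{equation}

Two simple facts will be used often. First, let $\Theta$ be a phase and let
$\rho$ be one of $1,\rho_n,\rho_n^*$. By \eqref{rho}, for $\psi\in C_0^\infty$,
\begin{equation}\label{conv}
|g|\leq\rho(\Theta)\quad\Longrightarrow\quad
|\psi_n(D)g|+n^{-1}|D\psi_n(D)g|\leq N\rho(\Theta).
\end{equation}
Second, say that $q$ has \emph{modulus} $H$ (at frequency $n$) if
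$$
|q(z+z')-q(z)|\leq n^{-1/2}H(z)(1+n|z'|)^2\quad\text{for all }z,z'.
$$
In that case, if $\psi(0)=1$, the function $\tilde q=\psi_n(D)q$ satisfies
\begin{equation}\label{mod}
|\tilde q-q|+n^{-1}|D\tilde q|+n^{-2}|D^2\tilde q|\leq Nn^{-1/2}H.
\end{equation}
By the definition of $\rho_n$, the drift $\beta$ has modulus $NR_n$.

\section{The equation $Lv=g$ with oscillating $g$}\label{s4}

Until Corollary \ref{c occ} the sample point, and hence $f$, is fixed. All
functions are constructed by explicit formulas, so that they depend
measurably on $f$ and on the other parameters.

\begin{theorem}\label{t inv}
For every compact $K\subset\cO$ there are a compact $K'\subset\cO$ and a
constant $N$ with the following property. Let $\Theta$ be a phase, let
$\rho=1$ or $\rho=\rho_n$, and let $g\in\cP_n(K)$ satisfy
$|g|\leq\rho(\Theta)$. Then there is $v\in\cP_n(K')$ such that
\begin{gather}
n|v|+|Dv|\leq N\rho^*(\Theta),\label{v1}\\
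|\Sigma^k\cdot Dv|\leq Nn^{-1/2+2\varepsilon},\label{v2}\\
|Lv-g|\leq Nn^{-1/2}R_n\,\rho^*(\Theta).\label{v3}
\end{gather}
\end{theorem}

Two lemmas precede the proof. They involve auxiliary random variables defined
on a separate probability space, with expectation $\sfE$ and norms
$\|\cdot\|_p$. A function depending on $n$ is \emph{negligible} if it and
each of its derivatives are uniformly $O(n^{-p})$ for every $p$.

\begin{lemma}\label{l spec}
Let $K\subset\bR^l$ be compact, $g\in\cP_n(K)$, $|g|\leq1$, and
$\psi\in C_0^\infty(\bR^{2d})$. Let $q$ be a smooth function on $\bR^{2d}$ and
let $\Phi:\bR^{2d}\to\bR^l$ be a smooth, possibly random, mapping. Suppose
that for all $z$, $p\geq1$, and multi-indices $\alpha$, with
$N=N(\alpha,p)$,
$$
|D^\alpha q(z)|\leq Nn^{\varepsilon|\alpha|},\qquad
\|D^\alpha\Phi(z)\|_p\leq Nn^{\varepsilon|\alpha|}\quad(\alpha\ne0).
$$
Suppose also that, for each $z$ and $p$, with probability at least
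$1-N(p)n^{-p}$ we have $\psi=1$ near $D\Phi(z)^*K$. Then, for
$U=q\,\sfE g(\Phi)$, the difference $U-\psi_n(D)U$ is negligible.
\end{lemma}

\begin{proof}
Fix $z$ and an integer $M$. There is a Schwartz function $\kappa$ such that
$\psi_n(D)U(z)=\int\kappa(h)U(z+h/n)\,dh$. The function $G=g(\cdot/n)$ has
spectrum in $K$, so all its derivatives are bounded independently of $n$.
Write
$$
n\Phi(z+h/n)=n\Phi(z)+D\Phi(z)h+e(h),\qquad
\|e(h)\|_p\leq Nn^{2\varepsilon-1}|h|^2.
$$
Expand $G$ in powers of $e(h)$ up to order $M$. Then replace $e(h)$ and
$q(z+h/n)$ with their Taylor polynomials in $h$ of degree $2M$. This
approximates $(qg(\Phi))(z+h/n)$ by a finite sum
$$
W(h)=\sum_\alpha P_\alpha(h)\,(D^\alpha G)\big(n\Phi(z)+D\Phi(z)h\big),
$$
where the $P_\alpha$ are random polynomials. The mean absolute error is at
most $Nn^{-M/2}(1+|h|)^N$, and $W(0)=q(z)g(\Phi(z))$.

The spectrum of $W$ lies in $D\Phi(z)^*K$. If $\psi=1$ near this set, then
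$\int\kappa W\,dh=W(0)$. On the exceptional event we only use the boundedness
of $qg(\Phi)$. Hence $|U-\psi_n(D)U|\leq Nn^{-M/2}$. Every derivative of $U$
is bounded by a power of $n$, so the estimates of the derivatives follow by
interpolation.
\end{proof}

Let $\bar\beta$ be obtained from $\beta$ by replacing $f$ with
$f^{(n^\varepsilon)}$. Then
\begin{equation}\label{barbeta}
\bar\beta(z)\in\cB,\qquad |D^\alpha\bar\beta|\leq Nn^{\varepsilon|\alpha|},
\qquad|\beta-\bar\beta|\leq Nn^{-\varepsilon/3}.
\end{equation}
Let $X_u(z)$ be the stochastic flow with drift $\bar\beta$ and Stratonovich
noise fields $\Sigma^k$, driven by an auxiliary Wiener process $B$. Denote its
generator by $\bar L$ and put
$$
T_ug(z)=\sfE g(X_u(z)),\qquad h=n^{\varepsilon-1}.
$$
After dilating space by $n^\varepsilon$ and time by $n^{2\varepsilon}$, the
coefficients have bounded derivatives uniformly in $n$. The standard estimates
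for flows (see \cite[Chapter V]{IW}) therefore give, for $u\leq2h$ and
$\alpha\ne0$,
\begin{equation}\label{flow}
\|D^\alpha X_u(z)\|_p\leq Nn^{\varepsilon|\alpha|},\qquad
\|(DX_u(z))^{\pm1}-I\|_p\leq N(u^{1/2}+un^\varepsilon)\leq Nu^{1/2}.
\end{equation}

\begin{lemma}\label{l semi}
Let $g$ be as in Theorem \ref{t inv}, and let $\varphi$ be a smooth function
vanishing outside $[1/2,2]$. Then
\begin{align}
|T_ug|&\leq N\rho^*(\Theta), && u\leq2/n,\label{T1}\\
\Big|\int\varphi(u/l)T_ug\,du\Big|&\leq Nl(nl)^{-2}\rho^*(\Theta),
&&1/n\leq l\leq h,\label{T2}\\
|\Sigma^k\cdot DT_ug|&\leq Nn^\delta(u^{-1/2}+n^{1/2}),&&0<u\leq2h.\label{T3}
\end{align}
\end{lemma}

\begin{proof}
Fix $z$ and put $e=\bar\beta(z)$. Let $\Lambda_u$ be the collection of L\'evy
areas of $B$ on $[0,u]$. By the stochastic Taylor formula and \eqref{barbeta},
$$
\|X_u(z)-z-ue-\Xi(B_u,\Lambda_u)\|_1\leq Nn^\varepsilon u^{3/2},
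$$
where
$$
\Xi(B_u,\Lambda_u)=\Sigma^k(z)B^k_u
+(\Sigma^{k'}\cdot D\Sigma^k)(z)\int_0^uB^{k'}_t\circ dB^k_t.
$$
Since the integrals are of Stratonovich type, $\Xi$ is a polynomial whose
coefficients \emph{do not depend on $u$}. We have $|Dg|\leq Nn^{1+\delta}$.
Hence replacing $T_ug(z)$ with $\sfE g(z+ue+\Xi(B_u,\Lambda_u))$ causes an
error of at most
$$
Nn^{1+\delta+\varepsilon}h^{3/2}\leq Nn^{-2\varepsilon}\leq N(nl)^{-2}.
$$
This is acceptable in both \eqref{T1} and \eqref{T2}.

The vector $(B_u,\Lambda_u)$ is distributed as
$\Delta_u(B_1,\Lambda_1)$, where $\Delta_u(\xi,\lambda)=(u^{1/2}\xi,u\lambda)$.
Its density $p_u$ is the heat kernel of a stratified group of step at most
two, and $p_1$ is a Schwartz function (see \cite[Chapter 1]{FS}). Thus each
$u^j\partial_u^jp_u$ is obtained from a fixed Schwartz function by the same
dilation that produces $p_u$ from $p_1$.

We claim that, for every rapidly decreasing $\pi\geq0$ and $u\leq2h$,
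\begin{equation}\label{max}
\int\pi(\xi,\lambda)\,
\rho\big(\Theta(z+ue+\Xi(\Delta_u(\xi,\lambda)))\big)\,d\xi d\lambda
\leq N(1+nu)\rho^*(\Theta(z)).
\end{equation}
Indeed, the argument of $\rho$ differs from
$\Theta(z)+u^{1/2}\xi^k(\Sigma^k\cdot D\Theta)(z)$ by at most
$Nu(1+|\xi|+|\lambda|)^4$. By \eqref{rho}, dropping this difference costs a
factor $N(1+nu)(1+|\xi|+|\lambda|)^4$. Rotate $\xi$ and integrate out all
variables but one. What is left is bounded by
$$
N(1+nu)\int_\bR(1+s^2)^{-1}\rho(\Theta(z)+as)\,ds
$$
with some $a\geq0$. The last integral is at most $N\rho^*(\Theta(z))$ for any
$a$. This proves \eqref{max}, and with it \eqref{T1}.

Take $\psi\in C_0^\infty(\cO)$ equal to one near $K$. The symbols
$\psi(\xi)(\mathrm{i}\,e\cdot\xi)^{-3}$, $e\in\cB$, form a bounded subset of
$C_0^\infty$. Therefore $g=n^{-3}(e\cdot D)^3\tilde g$, where
$|\tilde g|\leq N\rho(\Theta)$ by \eqref{conv}. Three integrations by parts
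in $u$ give
\begin{multline*}
\int\varphi(u/l)p_u(\xi,\lambda)\,g(z+ue+\Xi(\xi,\lambda))\,du\,d\xi d\lambda\\
=-n^{-3}\int\partial_u^3\big[\varphi(u/l)p_u(\xi,\lambda)\big]\,
\tilde g(z+ue+\Xi(\xi,\lambda))\,du\,d\xi d\lambda .
\end{multline*}
By \eqref{max} the absolute value of this is at most
$Nl(nl)^{-3}(1+nl)\rho^*(\Theta(z))$, and \eqref{T2} follows.

For \eqref{T3} we use Bismut's integration by parts \cite{Bi}. Let
$u'=u\wedge n^{-1}$ and $J_t=DX_t(z)$. Replace $B^k_t$ with
$B^k_t+a(t\wedge u')/u'$. The derivative of $X_u(z)$ at $a=0$ is
$$
Y=\frac1{u'}J_u\int_0^{u'}J_t^{-1}\Sigma^k(X_t(z))\,dt,
$$
and $\|Y-J_u\Sigma^k(z)\|_1\leq N\sqrt{u'}$ by \eqref{flow}. By the
Cameron--Martin formula,
$\sfE\, Dg(X_u)\cdot Y=\sfE g(X_u)B^k_{u'}/u'$. Consequently,
$$
|\Sigma^k\cdot DT_ug(z)|=|\sfE\, Dg(X_u)\cdot J_u\Sigma^k(z)|
\leq Nn^\delta\big(1/\sqrt{u'}+n\sqrt{u'}\big),
$$
which implies \eqref{T3}.
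\end{proof}

\begin{proof}[Proof of Theorem \ref{t inv}]
Take $\psi^1\in C_0^\infty(\cO)$ equal to one near $K$. Take
$\psi^0\in C_0^\infty$ with $\psi^0(0)=1$ and with support so small that
$\operatorname{supp}\psi^1+\operatorname{supp}\psi^0\subset\cO$. Let
$\psi^2\in C_0^\infty(\cO)$ equal one near this sum. Finally, let $\chi$ be
smooth, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Define
$$
\bar v=-\int_0^\infty\chi(u/h)T_ug\,du,\qquad
v_0=\psi^1_n(D)\bar v,\qquad \tilde\beta=\psi^0_n(D)\beta.
$$
By \eqref{flow} and Lemma \ref{l spec}, $v_0-\bar v$ is negligible.

The function $\chi(u/h)$ is the sum of the functions
$\chi(u/l)-\chi(2u/l)$ over $l=2^{-j}h\geq1/n$, $j\geq0$, and of a function
vanishing for $u\geq2/n$. So \eqref{T1} and \eqref{T2} give
$|\bar v|\leq Nn^{-1}\rho^*(\Theta)$. By \eqref{conv}, $v_0$ satisfies
\eqref{v1}. Integrating \eqref{T3} over $u\leq2h$ shows that it satisfies
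\eqref{v2}.

Next, $\bar L\bar v=g+h^{-1}\int\chi'(u/h)T_ug\,du$. Hence, up to a negligible
term,
$$
Lv_0=g+\bar g+(\beta-\tilde\beta)\cdot Dv_0,
$$
where
$$
\bar g=h^{-1}\int\chi'(u/h)T_ug\,du+(\tilde\beta-\bar\beta)\cdot Dv_0.
$$
By \eqref{mod}, $|\beta-\tilde\beta|\leq Nn^{-1/2}R_n$. Together with
\eqref{T2} and \eqref{barbeta} this yields
$$
|\bar g|\leq N(n^{-2\varepsilon}+n^{-\varepsilon/3})n^\delta
\leq Nn^{-\varepsilon/4}.
$$
The operator $\psi^2_n(D)$ leaves $\tilde\beta\cdot Dv_0$ unchanged. By Lemma
\ref{l spec} it changes the other terms of $\bar g$ negligibly. Thus, for
$g_1=-\psi^2_n(D)\bar g$,
$$
|Lv_0-g+g_1|\leq Nn^{-1/2}R_n\rho^*(\Theta),\qquad
g_1\in\cP_n(\operatorname{supp}\psi^2),\qquad|g_1|\leq Nn^{-\varepsilon/4}.
$$

Apply the same construction, which is linear in $g$, to $g_1$, now with
$\rho=1$ and with $\operatorname{supp}\psi^2$ in place of $K$. We get $v_1$
and $g_2$ with $|g_2|\leq Nn^{-2\varepsilon/4}$, and we continue in this way.
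Since $|g_{40}|\leq Nn^{-1/2}$, the function $v=v_0+\dots+v_{39}$ has all the
required properties.
\end{proof}

\begin{corollary}\label{c wave}
Let $\Theta=\Theta_{i,r}$, and let $\rho=1$ or $\rho=\rho_n$. Let $F$ be a
function on $\bR$ with spectrum in $\{n/4\leq|\lambda|\leq n\}$ and
$|F|\leq\rho$. Let $q$ have modulus $H$ and $|q|\leq1$. Then there is a smooth
$v$, with bounded derivatives, which satisfies \eqref{v1} and
$$
|Lv-qF(\Theta)|\leq Nn^{-1/2}(R_n+H)\rho^*(\Theta).
$$
If $i\in I'$, then $|Dv|\leq Nn^{\delta-1}$. If $i\in I''$, then \eqref{v2}
holds and $v\in\cP_n(K_*)$, where $K_*$ is a fixed compact subset of $\cO$.
The constants do not depend on $H$.
\end{corollary}

\begin{proof}
Let $\tilde q=\psi^0_n(D)q$, where $\psi^0(0)=1$ and $\psi^0$ has sufficiently
small support.

If $i\in I'$, write $F=G''$, where $G$ has the same spectrum as $F$. Then
$n^2|G|+n|G'|\leq N\rho$. Set
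$$
v=2\tilde q\,G(\Theta)\Big/\sum_k(\Sigma^k\cdot D\Theta)^2 .
$$
The term of $Lv$ containing $G''$ equals $\tilde qF(\Theta)$. Since
$|D^j\tilde q|\leq Nn^j$, it follows from \eqref{nonchar} that the other
terms, as well as $nv$ and $Dv$, are bounded by $Nn^{-1}\rho(\Theta)$. It
remains to estimate $\tilde q-q$ by \eqref{mod}.

For $i\in I''$, by \eqref{nonchar}, all vectors $\lambda D\Theta_{i,r}(z)$
with $1/4\leq|\lambda|\leq1$ lie in one compact subset of $\cO$. Let
$\psi\in C_0^\infty(\cO)$ equal one near it. By Lemma \ref{l spec},
$F(\Theta)-\psi_n(D)[F(\Theta)]$ is negligible. Now apply Theorem \ref{t inv}
to $g=\tilde q\,\psi_n(D)[F(\Theta)]$ and use \eqref{mod} again.
\end{proof}

The next estimate replaces Krylov's estimate, which is not available for
our degenerate process. The way of obtaining integrability from a small gain
at each frequency is close to that of \cite{DR}.

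\begin{corollary}\label{c occ}
For each $p\geq2$ there is $N$, independent of $\zeta$ and $z_0$, such that
$$
E\int_0^{\zeta\wedge1}R_n^p(z_t)\,dt\leq N.
$$
\end{corollary}

\begin{proof}
Let $g=(\rho_n^*-1)^p$ and $F_j=g^{(2^j)}-g^{(2^{j-1})}$. Then
$g=g^{(1)}+\sum_{j\geq1}F_j$ with uniform convergence, and by H\"older's
inequality
$$
|g^{(1)}|\leq N\|g\|_{L_8},\qquad|F_j|\leq N2^{j/8}\|g\|_{L_8}.
$$
Apply Corollary \ref{c wave} at frequency $2^j$, with $q=1$, $H=0$, $\rho=1$,
to a multiple of $F_j$. The resulting $v$ is $\cF_0$-measurable, so It\^o's
formula applies to $v(z_t)$. For each phase $\Theta$ it gives
$$
\Big|E\int_0^{\zeta\wedge1}F_j(\Theta(z_t))\,dt\Big|
\leq N2^{j(\delta-1/2+1/8)}E\|g\|_{L_8}.
$$
These bounds are summable, and $E\|g\|_{L_8}\leq N$ by \eqref{approx}. Hence
the assertion holds with $\rho^*_n(\Theta)$ in place of $R_n$, uniformly over
the phases. Jensen's inequality completes the proof.
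\end{proof}

\section{Pathwise uniqueness}\label{s5}

In this section $n=2^j$ whenever $n$ and $j$ occur together. Put $\eta=x'-x$
and introduce the matrices
$$
c_{i,r,j}(z)=b_{y^i}\big(x+r\eta,f_1^{(n)}(\Theta_{1,r}),\dots,
f_m^{(n)}(\Theta_{m,r})\big)\otimes\int_0^1D\theta_i(x+s\eta)\,ds,
$$
$$
A_j(z)=\sum_i\int_0^1c_{i,r,j}(z)\,(Df_i^{(n)})(\Theta_{i,r}(z))\,dr.
$$
Replace $f$ with $f^{(2^J)}$ in \eqref{frozen} and write the difference of
the two drifts as the integral of a derivative in $r$. We find that, up to
time $\zeta$,
\begin{equation}\label{eta}
d\eta_t=\big[(A_J(z_t)+C_t)\eta_t+e_t\big]\,dt+\Gamma^k_t\eta_t\,dw^k_t,
\end{equation}
where the matrices $C_t,\Gamma^k_t$ are bounded uniformly in $J$ and
$|e_t|\leq N2^{-J/3}$. The It\^o correction is included in $C_t$. The only
large coefficient is $A_J$, and the next lemma removes it.

\begin{lemma}\label{l Q}
There is $j_0$ such that for $J\geq j_0$ there are smooth $\cF_0$-measurable
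matrix functions $Q_J$, with bounded derivatives, satisfying
\begin{equation}\label{Q1}
|Q_J-I|\leq1/2,\qquad|LQ_J+Q_JA_J|\leq N\sum_{j=0}^JR_n^2.
\end{equation}
Moreover, for every stopping time $\tau\leq\zeta\wedge1$ and every $k$,
\begin{equation}\label{Q2}
\int_0^\tau|\Sigma^k\cdot DQ_J|^2(z_t)\,dt
\leq N\sum_{j=0}^J\int_0^\tau R_n^2(z_t)\,dt+\xi_J,\qquad E\xi_J^2\leq N.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $F_{i,j}=D(f_i^{(n)}-f_i^{(n/2)})$. Its spectrum lies in
$\{n/4\leq|\lambda|\leq n\}$. By Lemma \ref{l rho},
$$
|F_{i,j}|\leq Nn^{1/2}\rho_n,\qquad|A_j|\leq Nn^{1/2}R_n,
$$
$$
|c_{i,r,j}-c_{i,r,j-1}|+n^{-1}|Dc_{i,r,j}|
\leq Nn^{-1/2}\sum_l\rho_n(\Theta_{l,r}).
$$
It follows that
\begin{equation}\label{dA}
\Big|A_j-A_{j-1}-\sum_i\int_0^1c_{i,r,j}F_{i,j}(\Theta_{i,r})\,dr\Big|
\leq NR_n^2.
\end{equation}

Set $Q_{j_0}=I$. Suppose that $Q_{j-1}$ has been defined and
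$|Q_{j-1}-I|\leq1/2$. Apply Corollary \ref{c wave} to the entries of
$Q_{j-1}c_{i,r,j}F_{i,j}(\Theta_{i,r})$, after the obvious normalization.
Integrate the resulting functions in $r$ and sum in $i$. Call the sums over
$I'$ and $I''$ respectively $v'_j$ and $v''_j$, and put
$$
v_j=v_j'+v_j'',\qquad Q_j=Q_{j-1}-v_j.
$$
By \eqref{v1}, with $N$ independent of $j_0$,
\begin{equation}\label{vj}
n|v'_j|+n|v''_j|+|Dv_j|\leq Nn^{1/2}R_n.
\end{equation}
In particular, $|v_j|\leq Nn^{\delta-1/2}$. Fix $j_0$ so large that the sum of
these bounds over $j>j_0$ is at most $1/2$. Then the induction never stops,
and the first inequality in \eqref{Q1} holds.

By \eqref{vj} and \eqref{R},
$$
|DQ_{j-1}|\leq N\sum_{l<j}2^{l/2}2^{(j-l)/4}R_n\leq Nn^{1/2}R_n.
$$
Hence $Q_{j-1}c_{i,r,j}$ has modulus
$N(R_n+\sum_l\rho_n(\Theta_{l,r}))$. Corollary \ref{c wave} and \eqref{dA}
now give
\begin{equation}\label{Lvj}
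|Lv_j-Q_{j-1}(A_j-A_{j-1})|\leq NR_n^2,\qquad|Lv''_j|\leq Nn^{1/2}R_n.
\end{equation}
Observe that
$$
(LQ_j+Q_jA_j)-(LQ_{j-1}+Q_{j-1}A_{j-1})
=Q_{j-1}(A_j-A_{j-1})-Lv_j-v_jA_j.
$$
The right-hand side is bounded by $NR_n^2$, and $A_{j_0}$ is bounded. Summing
in $j$ proves \eqref{Q1}.

\emph{Step 2.} The triangle inequality would give a bound of order $J^2$ in
\eqref{Q2}, which is not enough. We show that different frequencies are
almost orthogonal along the trajectory.

Since $|Dv_j'|\leq Nn^{\delta-1/2}$, the $v'_j$ may be disregarded. Fix $k$.
We have $v''_j\in\cP_n(K_*)$ and
$|\Sigma^k\cdot Dv''_j|\leq Nn^{2\varepsilon}$. By Lemma \ref{l spec} there
are a compact $K_1\subset\cO$ and functions $S_j\in\cP_n(K_1)$ such that
$S_j-\Sigma^k\cdot Dv''_j$ is negligible. So it suffices to estimate the
integral of $|\sum_{j\leq J}S_j|^2$. For any integer $l_0\geq1$,
$$
\Big|\sum_{j\leq J}S_j\Big|^2\leq(2l_0+1)\sum_{j\leq J}|S_j|^2
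+2\sum_{j\leq J}g_j,\qquad g_j=\sum_{l<j-l_0}\langle S_j,S_l\rangle.
$$

Choose $l_0$ so large that $g_j\in\cP_n(K_2)$ for a fixed compact
$K_2\subset\cO$. We have $|g_j|\leq Nn^{4\varepsilon}$. Theorem \ref{t inv}
with $\rho=1$ and It\^o's formula show that
$$
\Big(E\Big|\int_0^\tau g_j(z_t)\,dt\Big|^2\Big)^{1/2}
\leq Nn^{6\varepsilon-1/2}=Nn^{-1/5}.
$$
This is summable in $j$.

For the diagonal terms apply It\^o's formula to $|v''_j(z_t)|^2$:
\begin{multline*}
\sum_k\int_0^\tau|\Sigma^k\cdot Dv''_j|^2\,dt
=|v''_j(z_\tau)|^2-|v''_j(z_0)|^2\\
-2\int_0^\tau\langle v''_j,Lv''_j\rangle\,dt
-2\int_0^\tau\langle v''_j,\Sigma^k\cdot Dv''_j\rangle\,dw^k_t .
\end{multline*}
By \eqref{vj} and \eqref{Lvj}, $|v''_j|\,|Lv''_j|\leq NR_n^2$. The boundary
terms and the integrand of the stochastic integral are bounded by
$Nn^{3\varepsilon-1/2}$, which is again summable. This proves \eqref{Q2}.
\end{proof}

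\begin{proof}[Proof of Theorem \ref{t frozen}]
Let $T\leq1$, $\tau=T\wedge\zeta$, and $\bar\eta_t=Q_J(z_t)\eta_t$. Then
$|\eta_t|/2\leq|\bar\eta_t|\leq2|\eta_t|$. Write
$S^k=\Sigma^k\cdot DQ_J$. By \eqref{eta}, for $t\leq\tau$,
\begin{multline*}
d\bar\eta_t=\big[(LQ_J+Q_JA_J+Q_JC_t+S^k\Gamma_t^k)\eta_t+Q_Je_t\big]\,dt\\
+(S^k+Q_J\Gamma^k_t)\eta_t\,dw^k_t.
\end{multline*}
Introduce
$$
Y_J=\int_0^\tau\Big(1+|LQ_J+Q_JA_J|+\sum_k|S^k|^2\Big)(z_t)\,dt,
$$
$$
Z_J=\sup_{t\leq\tau}\ln\big(1+4^{J/3}|\bar\eta_t|^2\big).
$$
Recall that $\bar\eta_0=0$ and $|e_t|\leq N2^{-J/3}$. It\^o's formula gives
$Z_J\leq NY_J+\sup_{t\leq\tau}|M_t|$, where $M$ is a martingale with
$\langle M\rangle_\tau\leq NY_J$.

By H\"older's inequality and Corollary \ref{c occ},
$$
E\Big(\int_0^\tau R_n^2(z_t)\,dt\Big)^2
\leq T^{3/2}E\Big(\int_0^\tau R_n^8(z_t)\,dt\Big)^{1/2}\leq NT^{3/2}.
$$
Lemma \ref{l Q} then yields $EY_J^2\leq N(1+J^2T^{3/2})$. By Doob's
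inequality the same bound holds for $EZ_J^2$.

On the event that $\eta_t\ne0$ for some $t\leq\tau$, we have
$Z_J/J\to(\ln4)/3$ as $J\to\infty$. Therefore, by Fatou's lemma,
\begin{equation}\label{short}
P(x_t\ne x'_t\ \text{for some }t\leq T\wedge\zeta)\leq NT^{3/2}.
\end{equation}
Here $N$ depends only on the data in Assumption \ref{a}. So \eqref{short} can
be applied from any time $lT$, on the event that $lT<\zeta$ and the two
solutions have not yet separated. Summing over $l$, we see that the
probability of separation before $t\wedge\zeta$ is at most
$N(1+t/T)T^{3/2}$. It remains to let $T\downarrow0$.
\end{proof}

\section{About characteristic points}\label{s6}

The condition $\cS=\emptyset$ cannot be omitted from the uniqueness
statement.

\begin{theorem}\label{t example}
There is an equation \eqref{main} with $d=2$, $d_1=m=1$, constant $\sigma$ and
$\phi$, linear $\theta$, and $b$ bounded with all its derivatives, which has
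two strong solutions with different distributions. Along both of them the
delay is at least one.
\end{theorem}

\begin{proof}
Take a smooth $\alpha$ with $\alpha=0$ on $(-\infty,0]$, $\alpha=2$ on
$[3,\infty)$, and $0\leq\alpha'\leq1$. Take a smooth $\kappa$ vanishing
outside $[3,7]$, with $0\leq\kappa\leq\kappa(5)=1$. Let $x_t=(\xi_t,\theta_t)$,
the second coordinate being the delayed time. Let $r_0=1$, $\phi=(0,-1)$, and
$$
d\xi_t=dw_t,\qquad
d\theta_t=\big(\alpha'(t)-\kappa'(t)\tanh\xi_{\theta_t}\big)\,dt.
$$
Then $\xi_t=w_t$ for $t\geq0$, and $\theta_t=\alpha(t)-1$ on $[0,3]$.

Let $u(s)$, $s\in[0,1]$, be the solution of $u'=-\tanh w_u$, $u(0)=1$, which
is found by separation of variables and stays at the first zero of $w$ that it
reaches. It takes values in $[0,2]$ and is determined by $w$ on $[0,2]$. One
solution of our equation is given by $\theta_t=u(\kappa(t))$ for $t\geq3$.
For it $\theta_7=1$.

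Let $G=\{w_{u(1)}=0\}$. We get a second solution by keeping the first one off
$G$ and setting $\theta_t=u(\kappa(t\wedge5))$, $t\geq3$, on $G$. For it
$\theta_7=u(1)\ne1$ almost surely on $G$. Both solutions are adapted to $w$
and satisfy $-1\leq\theta_t\leq t-1$.

It remains to check that $P(G)>0$. Let $g$ be the last zero of $w$ before time
one, and let $\mu_s=(1-g)^{-1/2}|w_{g+s(1-g)}|$ be the Brownian meander. Since
$\coth a\leq1+1/a$ for $a>0$, the event $G$ occurs if $w_1>0$ and
$$
1-g+(1-g)^{1/2}\int_0^1\frac{ds}{\mu_s}\leq1.
$$
The sign of $w_1$, the time $g$, and the meander are independent, and $g$ has
the arcsine law. The law of $\mu$ is absolutely continuous with respect to
that of the three-dimensional Bessel process (see \cite[Chapter XII]{RY}), so
the integral is finite almost surely. Hence $P(G)>0$.
\end{proof}

Without the term $dw_t$ this equation has exactly one solution. Thus the
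nonuniqueness in Theorem \ref{t example} is created by the noise.

\end{document}
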